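\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\mb}{\partial_*}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\stab}{stab}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}

\title{A short proof of the structure theorem for Morse hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we give a short proof of a theorem of Cordes, Karrer and Ruane:
the infinite connected components of the Morse boundary of a Morse accessible
group are the non-empty relative Morse boundaries of the leaf groups, and
these leaf groups are their stabilizers. The proof works in one Cayley graph,
directly from the definition of a Morse geodesic. It assumes no earlier
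result about Morse boundaries of graphs of groups.

The same method gives point-convergence of the components. An appendix
carries the theorem over to the Cashen--Mackay topology, without the
quasi-convexity hypothesis used by He and Karrer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hierarchies and boundary components}
Suppose we split a finitely generated group $\Gamma$, then split the pieces,
and repeat this finitely many times. When can the last pieces be recognized
in a boundary of $\Gamma$? The model case is a hyperbolic group split over
finite subgroups. The process stops by Dunwoody's theorem \cite{Dun}, and the
one-ended pieces account for the infinite components of the Gromov boundary.

For other groups one can use the \emph{Morse boundary} $\mb\Gamma$ of
Charney--Sultan \cite{CS} and Cordes \cite{Cor}. Each subgroup $H$ has a
\emph{relative Morse boundary} $(\mb H,\Gamma)\subseteq\mb\Gamma$, made of the
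Morse rays that stay near $H$. Extending work of Karrer \cite{Kar},
Fioravanti and Karrer \cite{FK} treated a single splitting over undistorted
subgroups whose relative Morse boundary is empty. They showed that each
component with more than one point comes from a vertex group. Karrer,
Miraftab and Zbinden \cite{KMZ} proposed iterating such splittings, and
Cordes, Karrer and Ruane \cite{CKR} developed the theory. A finite iteration
is a \emph{Morse hierarchy} if its last pieces, the \emph{leaf groups}, have
connected or empty relative Morse boundary (Definition~\ref{def:hierarchy}).
A group that has one is \emph{Morse accessible}. Our purpose is to give a
simpler proof of their main theorem.

\begin{introthm}[{\cite[Theorem 1]{CKR}}]\label{thm:main}
Let $\mc H$ be a Morse hierarchy of a finitely generated group $\Gamma$. For
a subgroup $L\le\Gamma$ the following are equivalent:
\begin{itemize}
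\item $L$ is a leaf group of $\mc H$ and $(\mb L,\Gamma)\neq\emptyset$;
\item $L$ is the stabilizer of an infinite connected component of $\mb\Gamma$.
\end{itemize}
In addition, $C=(\mb\stab(C),\Gamma)$ for each infinite connected component
$C$ of $\mb\Gamma$.
\end{introthm}

For example, let $S$ be a closed hyperbolic surface and
$\Gamma=\pi_1(S)*\mathbb Z^2$. This splitting is a Morse hierarchy. The
infinite components are circles, stabilized by the conjugates of $\pi_1(S)$.

We also recover the next two results of \cite{CKR}. Their applications to
Coxeter groups are not revisited here.

\begin{introcor}[{\cite[Corollary 2]{CKR}}]\label{cor:disc}
In the setting of Theorem~\ref{thm:main}, $\mb\Gamma$ is totally disconnected
exactly when all leaf groups have empty relative Morse boundary.
\end{introcor}

\begin{introthm}[{\cite[Theorem 3]{CKR}}]\label{thm:pc}
If $\Gamma$ is Morse accessible, then the infinite connected components of
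$\mb\Gamma$ form a point-convergent family.
\end{introthm}

These statements concern the direct limit topology. There is also a coarser,
metrizable topology, due to Cashen and Mackay \cite{CM}. In the appendix to
\cite{CKR}, He and Karrer prove Theorem~\ref{thm:main} for that topology when
the edge spaces are quasi-convex. Our proof does not need this hypothesis.

\begin{introthm}\label{thm:CM}
Give $\mb\Gamma$ the Cashen--Mackay topology, and let $\mc H$ be a weak Morse
hierarchy whose leaf groups have connected or empty relative Morse boundary
in this topology. Then the conclusions of Theorem~\ref{thm:main} and
Corollary~\ref{cor:disc} hold. In particular, for a Morse accessible group
the two topologies have the same connected components.
\end{introthm}

\subsection{The argument and its relation to earlier work}
At each level of the hierarchy, the proof in \cite{CKR} moves to the intrinsic
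Morse boundary of the group being split. There it applies a variant of
\cite[Theorem A]{FK}, obtained by adapting Section~3 of that paper, and it
returns through a bijection that need not be continuous. Two inductions on a
tree of cosets combine the levels. Liu's results on boundary dynamics
\cite{Liu} are used to rule out leaf groups with a single boundary point.

We stay in $\mb\Gamma$ throughout, and use undistorted \emph{subsets} of
$\Gamma$ as well as subgroups. The main observation is that relative Morse
boundaries commute with decreasing intersections of uniformly undistorted
sets, as long as two boundary points survive
(Proposition~\ref{prop:rules}(c)). The subtrees of a Bass--Serre tree give
such sets. We cut the edges of the tree one at a time, each time keeping the
side that carries a given connected set. In the limit a single vertex is
left, and it still carries that set. Ends of the tree need no separate
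treatment, and the argument is the same at every level of the hierarchy.

Several ingredients are borrowed, although we prove them all. The idea that
an edge divides the boundary into two closed sets is taken from
\cite[Lemma 3.5]{FK}. The sets $\Omega(\cdot)$ and the shortcut argument in
Lemma~\ref{lem:omega} extend to arbitrary subtrees the proof in
\cite[Section 2]{FK} that vertex groups are undistorted. That proof is in
turn based on \cite[Proposition 1.2]{Bow}. Lemma~\ref{lem:track} is a form of
the usual Morse lemma. It uses the standard concatenation at a nearest point,
as in \cite[Lemma 2.2]{Cor}. Results related to
Proposition~\ref{prop:rules}(a) include \cite[Lemma 2.3]{FK} and
\cite[Lemma 6.4]{CRSZ}. Turning a ray into a line, as in Lemma~\ref{lem:two},
is a familiar compactness argument.

\subsection{Outline}
Section~\ref{sec:prelim} treats relative Morse boundaries of undistorted
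sets. Section~\ref{sec:hier} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:disc}, and then Theorem~\ref{thm:pc}.
Appendix~\ref{app} proves Theorem~\ref{thm:CM}.

\subsection*{AI Declaration}
This note, including its proofs, was written by an AI system.

\section{Definitions and preliminary results}\label{sec:prelim}

\subsection{Relative Morse boundaries}
Fix a locally finite Cayley graph $X$ of $\Gamma$, with metric $d$, and write
$|x|=d(1,x)$. A \emph{ray} is a geodesic ray in $X$ starting at $1$. For a
ray $\gamma$ and a point $b$, the triangle inequality gives
\begin{equation}\label{eq:sync}
d\bigl(b,\gamma(|b|)\bigr)\le 2\,d(b,\gamma).
\end{equation}
In particular, a ray that stays in a bounded neighborhood of another is
asymptotic to it.

We follow the conventions of \cite[Section 2.1]{CKR}. Given a gauge
$N\colon[1,\infty)\times[0,\infty)\to[0,\infty)$, a geodesic $\gamma$ is
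\emph{$N$-Morse} if, for all $s\le t$, each $(q,Q)$-quasi-geodesic from
$\gamma(s)$ to $\gamma(t)$ stays within $N(q,Q)$ of $\gamma([s,t])$. The
points of $\mb\Gamma$ are the asymptotic classes $[\gamma]$ of Morse rays. A
set $Z\subseteq\mb\Gamma$ is closed if, for each $N$, the condition
$[\gamma]\in Z$ defines a closed subset of the space of $N$-Morse rays with
the compact-open topology. We use two foundational facts from \cite{Cor}. A
Morse geodesic ray with any starting point is asymptotic to one starting at
$1$, and the resulting action of $\Gamma$ on $\mb\Gamma$ is by homeomorphisms.

\begin{defn}
The \emph{relative Morse boundary} of a subset $A\subseteq\Gamma$ is the
subspace
\[
\Lambda A=(\mb A,\Gamma)=
\bigl\{[\gamma]\in\mb\Gamma \bigm| \textstyle\sup_t d(\gamma(t),A)<\infty\bigr\}.
\]
\end{defn}

Thus $\Lambda\emptyset=\emptyset$, and sets at finite Hausdorff distance have
the same relative Morse boundary. For a subgroup $H$ this gives
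$g\Lambda H=\Lambda(gH)=\Lambda(gHg^{-1})$.

\begin{lem}\label{lem:two}
If $H\le\Gamma$ and $\Lambda H\ne\emptyset$, then $\Lambda H$ has at least
two points.
\end{lem}

\begin{proof}
Let $\gamma$ be an $N$-Morse ray within $k$ of $H$, and choose $h_n\in H$
with $d(h_n,\gamma(n))\le k$. The geodesics $t\mapsto h_n^{-1}\gamma(n+t)$,
$t\ge -n$, lie within $k$ of $H$ and are within $k$ of $1$ at time $0$. By
local finiteness, a subsequence stabilizes on every bounded interval. Its
limit is a geodesic line within $k$ of $H$. Every segment of this line is a
translate of a segment of $\gamma$, so the line is $N$-Morse. Its two ends
are distinct points of $\Lambda H$.
\end{proof}

\subsection{Undistorted subsets}

\begin{defn}
Let $K\ge1$. A non-empty set $A\subseteq\Gamma$ is \emph{$K$-undistorted} if
any $a,b\in A$ are joined by a sequence in $A$ with at most $K\,d(a,b)$
steps, each of length at most $K$. It is \emph{undistorted} if this holds for
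some $K$.
\end{defn}

For a subgroup this has the usual meaning: finitely generated and
quasi-isometrically embedded. Left translation preserves $K$. A set at finite
Hausdorff distance from an undistorted set is undistorted, since the terms of
a sequence can be moved by a bounded amount.

Call a sequence $(a_i)$ in $\Gamma$ a \emph{$K$-chain} if
$|i-j|/K\le d(a_i,a_j)\le K|i-j|$ for all $i,j$. Viewed as a step function, a
$K$-chain is a $(K,K)$-quasi-geodesic. Any two points of a $K$-undistorted
set $A$ are joined by a $K$-chain in $A$: among the sequences in $A$ joining
them with steps of length at most $K$, take one with fewest steps. Chains can
be extended as follows.

\begin{itemize}
\item[$(*)$] If $a_0,\dots,a_n$ is a $K$-chain and $a_n$ is a term nearest to
$z\in\Gamma$, then appending the vertices of a geodesic $[a_n,z]$ gives a
$3K$-chain.
\end{itemize}
Indeed, each vertex $w$ of $[a_n,z]$ has $d(a_n,w)\le d(a_i,w)$, and hence
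$d(a_i,a_n)\le 2d(a_i,w)$. So the number of steps from $a_i$ to $w$ is at
most $K\,d(a_i,a_n)+d(a_n,w)\le 3K\,d(a_i,w)$.

The next lemma is the only estimate on Morse rays needed for
Theorem~\ref{thm:main}.

\begin{lem}\label{lem:track}
Let $A$ be $K$-undistorted, let $p\in A$ be nearest to $1$, and put $r=|p|$.
Let $\gamma$ be an $N$-Morse ray with
$\liminf_{t\to\infty}d(\gamma(t),A)<\infty$. Then, for $R=2N(9K,9K)+K$,
\[
d(\gamma(r),p)\le R
\qquad\text{and}\qquad
d(\gamma(s),A)\le R\quad\text{for all } s\ge r.
\]
In particular, $[\gamma]\in\Lambda A$.
\end{lem}

\begin{proof}
There is $k$ such that $d(\gamma(t),A)\le k$ for arbitrarily large integers
$t$. Take such a $t>r+k$, and let $a\in A$ be nearest to $\gamma(t)$. Let
$\sigma_t$ consist of a geodesic $[1,p]$, then a $K$-chain in $A$ from $p$ to
$a$, then a geodesic $[a,\gamma(t)]$. By $(*)$, read backwards, the first two
pieces form a $3K$-chain. The point $a$ is a term of this chain nearest to
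$\gamma(t)$, because $[1,p]$ is at distance at least $t-r>k$ from
$\gamma(t)$. By $(*)$ again, $\sigma_t$ is a $9K$-chain. Its endpoints lie on
$\gamma$, so the Morse property and \eqref{eq:sync} give
\[
d\bigl(b,\gamma(|b|)\bigr)\le 2N(9K,9K)
\qquad\text{for every term $b$ of $\sigma_t$.}
\]
Taking $b=p$ gives the first inequality. Along the middle piece, $|b|$ goes
from $r$ to at least $t-k$, changing by at most $K$ at each step. So every
$s\in[r,t-k]$ is within $K$ of $|b|$ for some term $b\in A$, and then
$d(\gamma(s),b)\le R$. Now let $t\to\infty$.
\end{proof}

\begin{prop}\label{prop:rules}
Let $A,B\subseteq\Gamma$ be undistorted.
\begin{enumerate}
\item[(a)] $\Lambda A$ is closed in $\mb\Gamma$.
\item[(b)] $\Lambda(A\cup B)=\Lambda A\cup\Lambda B$.
\item[(c)] Let $A_0\supseteq A_1\supseteq\cdots$ be $K$-undistorted, for a
common $K$. If $\bigcap_n\Lambda A_n$ has at least two points, then
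$\bigcap_n\Lambda A_n=\Lambda\bigl(\bigcap_nA_n\bigr)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By Lemma~\ref{lem:track}, an $N$-Morse ray $\gamma$ represents a point of
$\Lambda A$ exactly when $d(\gamma(s),A)\le R$ for all $s\ge r$. This is a
closed condition, since $r$ and $R$ depend only on $A$ and $N$.

(b) A Morse ray within $k$ of $A\cup B$ comes within $k$ of one of the two
sets at arbitrarily large times. Apply Lemma~\ref{lem:track} to that set. The
other inclusion is clear.

(c) Put $r_n=d(1,A_n)$, and take $[\gamma]\ne[\gamma']$ in
$\bigcap_n\Lambda A_n$. By Lemma~\ref{lem:track}, the distances
$d(\gamma(r_n),\gamma'(r_n))$ are bounded. If $(r_n)$ were unbounded, we could
apply the same lemma to $\gamma$ and the vertex set of $\gamma'$, which is
$1$-undistorted, and get $[\gamma]=[\gamma']$. So $r=\sup_n r_n$ is finite.

Now let $[\beta]$ be any point of $\bigcap_n\Lambda A_n$. By
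Lemma~\ref{lem:track} there is $R$ such that, for each $s\ge r$, the closed
$R$-ball about $\beta(s)$ meets every $A_n$. This ball contains finitely many
elements of $\Gamma$, so it meets $\bigcap_nA_n$. Hence
$[\beta]\in\Lambda(\bigcap_nA_n)$. The other inclusion is clear.
\end{proof}

Part (a), applied to the vertex set of a Morse ray, shows that points of
$\mb\Gamma$ are closed. So a connected subset with at least two points is
infinite.

\section{Morse hierarchies and their boundary components}\label{sec:hier}

\subsection{The definition}

\begin{defn}[{\cite[Section 3.1]{CKR}}]\label{def:hierarchy}
A \emph{weak Morse hierarchy} $\mc H$ of $\Gamma$ is a finite rooted tree
with a subgroup $\Gamma_v\le\Gamma$ at each vertex $v$, subject to the
following conditions.
\begin{itemize}
\item The group at the root is $\Gamma$.
\item If $v$ is not a leaf, then $\Gamma_v$ splits as a finite graph of
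groups whose vertex groups are the groups at the children of $v$.
\item Each edge group $E$ of this splitting is finitely generated and
undistorted in $\Gamma_v$, and $(\mb E,\Gamma)=\emptyset$.
\end{itemize}
The \emph{leaf groups} are the $\Gamma$-conjugates of the groups at the
leaves. We call $\mc H$ a \emph{Morse hierarchy} if $\Lambda\Gamma_v$ is
connected or empty for each leaf $v$.
\end{defn}

\subsection{A single splitting}\label{sec:one}
Let $V$ be an undistorted subgroup of $\Gamma$ that splits as a finite graph
of groups, with Bass--Serre tree $T$. Assume that each edge stabilizer $E$ is
undistorted in $\Gamma$ and has $\Lambda E=\emptyset$. We write $V_z$ for the
stabilizer of a point $z\in T$. A \emph{subtree} is a non-empty connected
subcomplex.

Fix $\lambda$ such that $V$ is $\lambda$-undistorted. A \emph{walk} is a
finite sequence in $V$ with steps of length at most $\lambda$. Fix a vertex
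$o\in T$. Choose a finite subtree $F$ that contains an edge from each orbit,
and contains $so$ for all $s\in V$ with $|s|\le\lambda$. Then $VF=T$, and
$so\in F\cap sF$ for these $s$. Consequently
\begin{equation}\label{eq:walk}
g_0F\cup\dots\cup g_nF\ \text{ is connected for every walk } g_0,\dots,g_n.
\end{equation}
For $S\subseteq T$, put
\[
\Omega(S)=\{g\in V\mid gF\cap S\neq\emptyset\}.
\]
Note that $\Omega(T)=V$, and that $\Omega(gS)=g\Omega(S)$ for $g\in V$.

\begin{lem}\label{lem:omega}\leavevmode
\begin{enumerate}
\item[(a)] If $z$ is a vertex or the midpoint of an edge, then $\Omega(z)$ is
at finite Hausdorff distance from $V_z$.
\item[(b)] There is $K$ such that $\Omega(S)$ is $K$-undistorted for every
subtree $S$. In particular, vertex stabilizers are undistorted in $\Gamma$.
\item[(c)] If $S,S'$ are disjoint subtrees, then
$\Lambda\Omega(S)\cap\Lambda\Omega(S')=\emptyset$.
\end{enumerate}
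\end{lem}

\begin{proof}
(a) The set $\Omega(z)=\{g\mid g^{-1}z\in F\}$ is a union of right cosets of
$V_z$, one for each point of the finite non-empty set $F\cap Vz$.

(b) The sets $\Omega(m)$, for $m$ a midpoint, are undistorted by (a). They
fall into finitely many $V$-orbits, so they are all $K_0$-undistorted for
some $K_0$.

Join $a,b\in\Omega(S)$ by a walk $g_0,\dots,g_n$ with $n\le\lambda\,d(a,b)$.
Consider two successive visits $g_i,g_j$ to $\Omega(S)$ with $j>i+1$. By
\eqref{eq:walk}, the set $g_{i+1}F\cup\dots\cup g_{j-1}F$ lies in one
component of $T\setminus S$. This component is attached to $S$ by a single
edge, with midpoint $m$. The subtrees $g_iF$ and $g_jF$ meet both $S$ and the
component, so they contain that edge. Thus
$g_i,g_j\in\Omega(m)\subseteq\Omega(S)$. Replace $g_i,\dots,g_j$ by a
sequence in $\Omega(m)$ with at most $K_0\lambda(j-i)$ steps, each of length
at most $K_0$. Doing this for all such pairs shows that $K=K_0\lambda^2$
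works.

(c) Let $m$ be the midpoint of an edge separating $S$ from $S'$. Suppose a
point of $X$ is within $k$ of both $a\in\Omega(S)$ and $b\in\Omega(S')$. Join
$a$ to $b$ by a walk with at most $2k\lambda$ steps. By \eqref{eq:walk} this
walk meets $\Omega(m)$, so the point is within $k+2k\lambda^2$ of
$\Omega(m)$. Hence
$\Lambda\Omega(S)\cap\Lambda\Omega(S')\subseteq\Lambda\Omega(m)
=\Lambda V_m=\emptyset$.
\end{proof}

\begin{prop}\label{prop:one}
The sets $\Lambda V_x$, indexed by the vertices $x$ of $T$, are pairwise
disjoint. Every connected set $C\subseteq\Lambda V$ with at least two points
lies in one of them.
\end{prop}

\begin{proof}
Disjointness follows from parts (a) and (c) of Lemma~\ref{lem:omega}.

List the edges of the countable tree $T$ as $e_1,e_2,\dots$. We construct
subtrees $T=S_0\supseteq S_1\supseteq\cdots$ such that
$C\subseteq\Lambda\Omega(S_n)$ and $e_n$ is not an edge of $S_n$. If $e_n$ is
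not an edge of $S_{n-1}$, put $S_n=S_{n-1}$. Otherwise, deleting its interior
from $S_{n-1}$ leaves disjoint subtrees $S,S'$ with
$\Omega(S_{n-1})=\Omega(S)\cup\Omega(S')$. By Lemma~\ref{lem:omega}(b),(c)
and Proposition~\ref{prop:rules}(a),(b), the sets $\Lambda\Omega(S)$ and
$\Lambda\Omega(S')$ are disjoint, closed, and cover $C$. So one of them
contains $C$. Let $S_n$ be the corresponding subtree.

Put $S_\infty=\bigcap_nS_n$. Since $F$ is finite,
$\bigcap_n\Omega(S_n)=\Omega(S_\infty)$. Lemma~\ref{lem:omega}(b) and
Proposition~\ref{prop:rules}(c) now give $C\subseteq\Lambda\Omega(S_\infty)$.
In particular $S_\infty$ is non-empty. It is therefore a subtree with no
edges, that is, a vertex $x$. So $C\subseteq\Lambda\Omega(x)=\Lambda V_x$.
\end{proof}

\subsection{Descending the hierarchy: proofs of Theorem~\ref{thm:main} and
Corollary~\ref{cor:disc}}
Let $\mc H$ be a weak Morse hierarchy, and let $v$ be a non-leaf vertex with
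$\Gamma_v$ undistorted in $\Gamma$. The edge groups of its splitting are then
undistorted in $\Gamma$, so Section~\ref{sec:one} applies to $V=\Gamma_v$. By
Lemma~\ref{lem:omega}(b), the groups at the children of $v$ are undistorted
in $\Gamma$ too. Starting from the root, we see that every $\Gamma_v$ is
undistorted and that Proposition~\ref{prop:one} applies to every splitting in
$\mc H$.

\begin{prop}\label{prop:descend}
Let $C$ be an infinite connected component of $\mb\Gamma$.
\begin{enumerate}
\item[(a)] Some translate of $C$ lies in $\Lambda\Gamma_v$ for a leaf $v$.
\item[(b)] If $v$ is any vertex of $\mc H$ and $C$ meets $\Lambda\Gamma_v$,
then $C\subseteq\Lambda\Gamma_v$ and $\stab(C)\le\Gamma_v$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Suppose a translate of $C$ lies in $\Lambda\Gamma_v$, as is true at the
root. If $v$ is not a leaf, Proposition~\ref{prop:one} places this translate
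in $\Lambda(h\Gamma_uh^{-1})=h\Lambda\Gamma_u$ for some child $u$ of $v$ and
some $h\in\Gamma_v$. Translate by $h^{-1}$ and repeat until a leaf is reached.

(b) This is trivial at the root. Suppose it holds for the parent of $v$,
whose group we call $V$. Then $\Gamma_v=V_x$ for a vertex $x$ of the
Bass--Serre tree of $V$. If $C$ meets $\Lambda V_x$, then it meets
$\Lambda V$, so $C\subseteq\Lambda V$ and $\stab(C)\le V$.
Proposition~\ref{prop:one} gives $C\subseteq\Lambda V_x$. For $g\in\stab(C)$
we also have $C=gC\subseteq\Lambda V_{gx}$, so $gx=x$ by disjointness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:disc}]
Let $L=g\Gamma_vg^{-1}$ be a leaf group with $\Lambda L\neq\emptyset$. The
set $\Lambda L=g\Lambda\Gamma_v$ is connected, and it has at least two points
by Lemma~\ref{lem:two}. So it lies in an infinite component $C$.
Proposition~\ref{prop:descend}(b), applied to $g^{-1}C$, gives
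$C\subseteq\Lambda L$ and $\stab(C)\le L$. Since $L$ preserves $\Lambda L$,
we conclude that
\[
C=\Lambda L\qquad\text{and}\qquad\stab(C)=L.
\]
By Proposition~\ref{prop:descend}(a), every infinite component arises in this
way. This proves the theorem. The corollary follows, because every finite
component is a single point.
\end{proof}

\subsection{Point-convergence}
A family of subsets is \emph{point-convergent} \cite{KMZ} if the following
holds: whenever $C_1,C_2,\dots$ are distinct members, and points
$\xi_n,\xi_n'\in C_n$ converge to $\xi,\xi'$, we have $\xi=\xi'$. In this
subsection only, we use two more known facts. Every compact subset of
$\mb\Gamma$ is represented by $N$-Morse rays for a single $N$
\cite[Lemma 4.1]{CD}. Also, $\mb\Gamma$ is Hausdorff, since its topology
refines the metrizable one of \cite{CM}.

\begin{proof}[Proof of Theorem~\ref{thm:pc}]
Let $C_n$ be distinct infinite components, with $\xi_n,\xi_n'$ as above. By
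Theorem~\ref{thm:main}, $C_n=\Lambda A_n$, where the $A_n$ are distinct left
cosets of finitely many undistorted subgroups. Hence the $A_n$ are
$K$-undistorted for a common $K$, and $r_n=d(1,A_n)\to\infty$.

A convergent sequence together with its limit is compact. So we may represent
$\xi_n,\xi_n'$ by $N$-Morse rays $\gamma_n,\gamma_n'$ with $N$ fixed.
Lemma~\ref{lem:track} gives $d(\gamma_n(r_n),\gamma_n'(r_n))\le 2R$, with $R$
independent of $n$. Changing the last value of $\gamma_n'|_{[0,r_n]}$ to
$\gamma_n(r_n)$ yields a $(1,2R)$-quasi-geodesic with endpoints on
$\gamma_n$. By \eqref{eq:sync},
\[
d(\gamma_n(s),\gamma_n'(s))\le 2N(1,2R)\qquad\text{for } 0\le s<r_n.
\]
Along a subsequence, $\gamma_n$ and $\gamma_n'$ stabilize on bounded
intervals, so they converge to asymptotic $N$-Morse rays. Since $\mb\Gamma$
is Hausdorff, these rays represent $\xi$ and $\xi'$. Thus $\xi=\xi'$.
\end{proof}

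\appendix
\section{The Cashen--Mackay topology}\label{app}

We recall the following from \cite[Sections 5--7]{CM}. Each
$\xi\in\mb\Gamma$ comes with a representative ray $\gamma_\xi$ and a finite
function $\kappa_\xi(q,Q)$, whose formula we will not need. For $\rho\ge1$,
let $U(\xi,\rho)$ be the set of $\eta\in\mb\Gamma$ such that
\[
d\bigl(\beta,\gamma_\xi([\rho,\infty))\bigr)\le\kappa_\xi(q,Q)
\]
for all $q,Q$ and every continuous $(q,Q)$-quasi-geodesic
$\beta\colon[0,\infty)\to X$ that starts at $1$ and is at finite Hausdorff
distance from $\gamma_\eta$. A set is open if, for each of its points $\xi$,
it contains some $U(\xi,\rho)$. This topology is $\Gamma$-invariant, and it
is coarser than the direct limit topology.

\begin{lem}\label{lem:CM}
If $A$ is $K$-undistorted, then $\Lambda A$ is closed in the Cashen--Mackay
topology.
\end{lem}

\begin{proof}
Let $p$ and $r$ be as in Lemma~\ref{lem:track}. For $\eta\in\Lambda A$,
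consider the chains $\sigma_t$ built in the proof of that lemma from the ray
$\gamma_\eta$. A subsequence converges termwise to an infinite $9K$-chain.
The limit lies in $[1,p]\cup A$, because the last piece of $\sigma_t$ is at
distance at least $t-k$ from $1$. It also lies in a bounded neighborhood of
$\gamma_\eta$, so by \eqref{eq:sync} it is at finite Hausdorff distance from
$\gamma_\eta$. Join its consecutive terms by geodesics. This gives a
continuous $(q,q)$-quasi-geodesic $\beta_\eta$ within $r+K$ of $A$, where $q$
depends only on $K$.

If $\xi\notin\Lambda A$, then $d(\gamma_\xi(t),A)\to\infty$ by
Lemma~\ref{lem:track}. Choose $\rho$ so that this distance is at least
$r+K+\kappa_\xi(q,q)+1$ for $t\ge\rho$. For each $\eta\in\Lambda A$, the path
$\beta_\eta$ shows that $\eta\notin U(\xi,\rho)$. So the complement of
$\Lambda A$ is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
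The proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:disc} use only
two properties of the topology: its $\Gamma$-invariance and
Proposition~\ref{prop:rules}(a). By Lemma~\ref{lem:CM}, they apply unchanged.

A set that is connected in the direct limit topology stays connected in a
coarser one. So a Morse hierarchy satisfies the hypothesis for both
topologies. In both, the components with more than one point are the
non-empty sets $\Lambda L$ with $L$ a leaf group.
\end{proof}

\end{document}
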